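\documentclass[a4paper,12pt]{article}

\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{axBM}{Non-negativity of BM}
\newtheorem*{axABM}{Non-negativity of Auxiliary BM}

\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\C}{\mathcal{C}_{\mathrm{FUM}}}
\newcommand{\Sw}{\mathcal{S}}

\title{Frame-Dependent Random Utility without Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung and Masatlioglu characterize the frame-dependent random utility model (FRUM) by the non-negativity of two families of Block--Marschak polynomials. We give a short, self-contained proof of their theorem. Starting from an arbitrary population of utility maximizers, we correct its choices one frame at a time, and the polynomials say how many consumers to send to each product. The proof uses no network, conservation identity, flow decomposition, or M\"obius inversion. It also yields Falmagne's theorem and extends to frames with several levels of intensity.
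\end{abstract}

\section{Introduction}

Sellers draw attention to some of their products with badges, displays, and recommendations. An analyst who studies these practices usually sees how market shares move with the set of highlighted, or \emph{framed}, products. She does not see how any single consumer responds.

When can such data come from utility maximizers, each of whom values a product weakly more when it is framed? \citet[Theorem 2]{CM} give a complete answer. The data fit their Frame-Dependent Random Utility Model (FRUM) exactly when two families of alternating sums are non-negative: the Block--Marschak (BM) polynomials of the framed products, and auxiliary polynomials of the others. The hard direction is to produce a population from the inequalities. Their proof shows that the polynomials form a conserved flow on a network of frames, and then builds weights on rankings recursively along that network.

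In this paper, we prove the same theorem by adjusting a population that is already there. To see the idea, call a consumer a \emph{swing} consumer at a frame if any one product added to that frame would win her over. Her choice at the frame itself is then free: we can redirect it to any product, keep her a utility maximizer, and affect only that frame and its subsets. Now suppose that some population matches the data at all larger frames. At the current frame, the polynomial of a product turns out to be its observed share minus the share it gets from non-swing consumers. The axioms therefore say that no product is oversubscribed before the swing consumers are placed. Since shares add up to one, there are exactly enough swing consumers to fill the gaps. We fill them and move on to the next frame.

Section~\ref{sec:frame} describes individual choice and states the redirection step. Section~\ref{sec:random} states the theorem and compares our argument with the existing ones. Section~\ref{sec:graded} gives an extension. The Appendix contains the proofs, which use no outside result.

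The polynomials originate with \citet{BM}, and \citet{Falmagne} proved that their non-negativity characterizes the classical Random Utility Model (RUM). \citet{BP} gave a similar proof, and \citet{Monderer} derived the result from a theorem of \citet{Weber} on random order values. The simplest earlier proof we know is the network-flow proof of \citet{Fiorini}; see \citet{DS} for an exposition. It remains the basis of recent work (e.g., \citealp{KSS,CSZ}), and its adaptation to the network of \citet{CM} is our benchmark.\footnote{The one-paragraph proof of \citet{Stoye} concerns a different characterization of RUM, by the Axiom of Revealed Stochastic Preference.} We borrow two ideas from this literature. One is to read a polynomial as the mass of a set of types, which is due to Block and Marschak and to Falmagne for RUM, and to Cheung and Masatlioglu for FRUM. The other is to work downward from the grand set, as the constructions of Falmagne and of Cheung and Masatlioglu do. As far as we know, the redirection argument is new.

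\section{Framework and Swing Types}\label{sec:frame}

We use the model of \citet{CM}. The set $X$ of alternatives is finite and non-empty. A \emph{frame} is any subset $F\subseteq X$, possibly empty, and every alternative can be chosen under every frame. A consumer has a base utility $u:X\to\mathbb{R}$ and a framing boost $v:X\to\mathbb{R}_+$. Writing $w=u+v$, she chooses
\begin{equation}
c(F)=\argmax_{z\in X}U_F(z),\qquad\text{where}\quad
U_F(z)=\begin{cases}w(z)&\text{if }z\in F,\\ u(z)&\text{if }z\notin F.\end{cases}
\tag{FUM}
\end{equation}
As in their paper, ties are excluded by requiring each $U_F$ to be injective. We call the resulting function $c:2^X\to X$ a \emph{type}, and write $\C$ for the finite set of all types.

\begin{defn}
A type $c$ is \emph{swing at $F$} if $c(F\cup\{z\})=z$ for every $z\notin F$. The set of these types is $\Sw_F$.
\end{defn}

Adding $z$ to the frame raises its value to $w(z)$ and changes nothing else. Hence, for any utilities that generate $c$,
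\begin{equation}\label{eq:swing}
c\in\Sw_F\quad\Longleftrightarrow\quad w(z)\geq\max U_F\ \text{ for every }z\notin F.
\end{equation}
In particular, every type is swing at $X$. Our first lemma says that the choice of a swing type can be changed at will.

\begin{lem}[Redirection]\label{lem:redirect}
If $c\in\Sw_F$ and $x\in X$, then $\C$ contains the function
\[
c^{F,x}(G):=\begin{cases}x&\text{if }G\subseteq F,\\ c(G)&\text{otherwise.}\end{cases}
\]
\end{lem}

Intuitively, whenever some alternatives outside $F$ are framed, a swing type takes the best of them. Her other utility values matter only at subsets of $F$, so we may lower them and put $x$ first among them.

\section{Random Utility}\label{sec:random}

A \emph{choice rule} $\rho$ gives a probability distribution $\rho(\cdot,F)$ on $X$ for each frame $F\subseteq X$. A \emph{population} is a probability distribution $\mu$ on $\C$. It generates the choice rule
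\begin{equation}
\rho_\mu(x,F)=\mu(\{c\in\C: c(F)=x\}).\tag{FRUM}
\end{equation}
A \emph{FRUM representation} of $\rho$ is a population $\mu$ with $\rho_\mu=\rho$.

\subsection{Behavioral Characterization}

\citet{CM} impose one postulate on framed alternatives and one on the others.

\begin{axBM}
Whenever $x\in F$,
\[
q_\rho(x,F):=\sum_{B\supseteq F}(-1)^{|B\setminus F|}\rho(x,B)\geq0.
\]
\end{axBM}

\begin{axABM}
Whenever $x\notin F$,
\[
y_\rho(x,F):=\sum_{B\supseteq F,\ x\notin B}(-1)^{|B\setminus F|}\rho(x,B)\geq0.
\]
\end{axABM}

Both sums run over the ways of adding rivals of $x$ to the frame. We can therefore treat them together by setting
\begin{equation}\label{eq:m}
m_\rho(x,F):=\sum_{T\subseteq X\setminus(F\cup\{x\})}(-1)^{|T|}\rho(x,F\cup T).
\end{equation}
This is $q_\rho(x,F)$ if $x\in F$ and $y_\rho(x,F)$ if $x\notin F$, so the two postulates together say that $m_\rho\geq0$. When the data come from a population, $m$ counts swing consumers.\footnote{Lemma~\ref{lem:count} is a reformulation of Proposition 2 of \citet{CM}. We prove it directly.}

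\begin{lem}[Counting]\label{lem:count}
For every population $\mu$, alternative $x$, and frame $F$,
\[
m_{\rho_\mu}(x,F)=\mu(\{c\in\Sw_F: c(F)=x\}).
\]
\end{lem}

The two lemmas are all we need for the main result, which is Theorem 2 of \citet{CM}.

\begin{thm}[Characterization]\label{thm:main}
Non-negativity of BM and Non-negativity of Auxiliary BM are together necessary and sufficient for a choice rule on $2^X$ to have a FRUM representation.
\end{thm}

Necessity is immediate from Lemma~\ref{lem:count}. For sufficiency, we start from any population and visit the frames from the largest to the smallest. At the frame $F$, we redirect a mass $m_\rho(x,F)$ of swing consumers to each $x$. The proof checks that these masses add up correctly and reproduce $\rho(\cdot,F)$.

\begin{remark}
Theorem~\ref{thm:main} contains the hard direction of Falmagne's theorem. Let $\pi$ be a classical stochastic choice function on the non-empty menus, so that $\pi(x,F)=0$ for $x\notin F$, and suppose that its BM polynomials are non-negative. Extend it to a choice rule $\rho$ by taking any distribution as $\rho(\cdot,\emptyset)$. Then $y_\rho(x,\emptyset)=\rho(x,\emptyset)\geq0$ and all other auxiliary polynomials vanish, so $\rho=\rho_\mu$ for some $\mu$. Each type in the support of $\mu$ chooses inside every non-empty $F$, and hence maximizes its injective utility $w$ over $F$. Thus $\pi$ has a RUM representation.
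\end{remark}

\subsection{Recovering the Types}

We illustrate the procedure on an example of \citet{CM}. There are two products, and $a$ has shares $0.4$, $0.7$, $0.1$, and $0.6$ at the frames $\{a,b\}$, $\{a\}$, $\{b\}$, and $\emptyset$. We write a type as the list of its choices at these four frames. Table~\ref{tab:example} starts from a population in which everyone is of type $aaaa$.

\begin{table}[h!]
\centering\small
\begin{tabular}{ccccl}
\toprule
$F$ & Swing types present & $m_\rho(a,F)$ & $m_\rho(b,F)$ & Population after the step\\
\midrule
$\{a,b\}$ & $aaaa$ & $.4$ & $.6$ & $aaaa\ (.4)$, $bbbb\ (.6)$\\[3pt]
$\{a\}$ & $bbbb$ & $.3$ & $.3$ & $aaaa\ (.4)$, $bbbb\ (.3)$, $baba\ (.3)$\\[3pt]
$\{b\}$ & $aaaa$ & $.1$ & $.3$ & $aaaa\ (.1)$, $bbbb\ (.3)$, $baba\ (.3)$,\\
 & & & & $aabb\ (.3)$\\[3pt]
$\emptyset$ & $baba$, $aabb$ & $.5$ & $.1$ & $aaaa\ (.1)$, $bbbb\ (.3)$, $baba\ (.25)$,\\
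 & & & & $aaba\ (.25)$, $babb\ (.05)$, $aabb\ (.05)$\\
\bottomrule
\end{tabular}
\caption{Matching the data one frame at a time.}\label{tab:example}
\end{table}

In the last step we split both swing types in the ratio $5:1$. This gives the representation $\mu'$ in Table 3 of \citet{CM}. The two extreme splits give their $\mu$ and $\mu''$.

\subsection{Redirection versus Flows}

The proof of \citet{CM} rests on the conservation identity
\begin{equation}\label{eq:flow}
\sum_{x\in F}q_\rho(x,F)+\sum_{x\notin F}y_\rho(x,F)=\sum_{z\notin F}q_\rho(z,F\cup\{z\})\qquad(F\neq X),
\end{equation}
which they establish by induction. They then define weights on initial segments of rankings of a doubled set of alternatives, verify four identities for these weights, extend them to full rankings, and sum the polynomials to recover $\rho$.

The method of \citet{Fiorini} shortens this, but it still has four steps:
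\begin{enumerate}
\item[(i)] Match types with the paths of a network, so that the polynomials of a type indicate the arcs of its path.
\item[(ii)] Prove \eqref{eq:flow} for every choice rule.
\item[(iii)] Decompose a non-negative flow into paths, by peeling off paths or by total unimodularity.
\item[(iv)] Return from polynomials to choice probabilities by M\"obius inversion.
\end{enumerate}

Our two lemmas do only the work of step (i). Lemma~\ref{lem:count} computes the polynomials of one type, and Lemma~\ref{lem:redirect} writes down the utilities of one type. Steps (ii)--(iv) are replaced by a single induction whose only calculation is equation \eqref{eq:gap} in the Appendix. The saving comes from holding a complete population at every stage. Its choice probabilities add up to one, as those of the data do, and this is the only balance we need. The right-hand side of \eqref{eq:flow} never appears.

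\section{Graded Frames}\label{sec:graded}

A product may be promoted with more or less intensity, for instance through discounts of different sizes. The same argument covers this case. Give each $z\in X$ the levels $0,1,\dots,K_z$, where $K_z=0$ describes a product that is never promoted. A \emph{graded frame} $f$ assigns a level $f(z)$ to each $z$. A \emph{graded type} maximizes $U_f(z)=u(z,f(z))$, where $u(z,k)$ is non-decreasing in $k$ and each $U_f$ is injective.

Let $R(f)=\{z:f(z)<K_z\}$, let $\mathbf{1}_T$ be the indicator function of $T$, and put
\[
m_\rho(x,f):=\sum_{T\subseteq R(f)\setminus\{x\}}(-1)^{|T|}\rho(x,f+\mathbf{1}_T).
\]
We also allow some frames to be unobserved. A domain $\mathcal{D}$ of graded frames is \emph{upward closed} if $f\in\mathcal{D}$ and $g\geq f$ imply $g\in\mathcal{D}$.\footnote{For the classical RUM on upward closed collections of menus, see \citet{McFadden} and \citet{KSS}.}

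\begin{thm}[Characterization with Graded Frames]\label{thm:graded}
A choice rule $\rho$ on an upward closed domain $\mathcal{D}$ is generated by a distribution over graded types if and only if $m_\rho(x,f)\geq0$ for all $x\in X$ and $f\in\mathcal{D}$.
\end{thm}

Theorem~\ref{thm:main} is the case in which every $K_z$ equals $1$ and every frame is observed.

\section{Final Remarks}

The FRUM inequalities have a direct reading. Once a population explains the larger frames, each polynomial is the demand left over for the swing consumers, and the axioms ask that this demand be non-negative.

\textsc{Future Directions:} Our induction needs data on all supersets of each observed frame. It therefore does not characterize FRUM when only small frames are observed, as on a platform that highlights a few products at a time. We leave that case open.

\section{Appendix}

\subsubsection*{\centering Proof of Lemma~\ref{lem:redirect}}

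\begin{proof}
Let $u$ and $w=u+v$ generate $c$. Take an injective $u':X\to\mathbb{R}$ that is largest at $x$ and has all its values below $\min w$. Put $w'=u'$ on $F$ and $w'=w$ outside $F$, so that $v':=w'-u'\geq0$. For every frame $G$, the new utility $U'_G$ equals $w$ on $G\setminus F$ and $u'$ elsewhere. It is injective, because $w=U_X$ and $u'$ are injective and have disjoint ranges.

If $G\subseteq F$, then $U'_G=u'$ is maximized at $x$. Otherwise, $U'_G$ is maximized at the $w$-best element $z$ of $G\setminus F$. This $z$ also maximizes $U_G$. Indeed, $U_G=w$ on $G\setminus F$, while outside $G\setminus F$ we have $U_G\leq U_F\leq w(z)$ by \eqref{eq:swing}. Hence $z=c(G)$, and $(u',v')$ generates $c^{F,x}$.
\end{proof}

\subsubsection*{\centering Proof of Lemma~\ref{lem:count}}

\begin{proof}
Both sides are linear in $\mu$, so let $\mu$ be concentrated on one type $c$. Put
\[
L=\{z\notin F\cup\{x\}:\ w(z)<U_F(x)\}.
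\]
Adding a set $T\subseteq X\setminus(F\cup\{x\})$ to the frame $F$ raises the value of each $z\in T$ to $w(z)$ and changes nothing else. So $c(F\cup T)=x$ if and only if $c(F)=x$ and $T\subseteq L$.

If $c(F)\neq x$, both sides of the claimed identity are therefore zero. If $c(F)=x$, the sum \eqref{eq:m} equals $\sum_{T\subseteq L}(-1)^{|T|}$, which is $1$ if $L=\emptyset$ and $0$ otherwise. In this case $w(x)\geq U_F(x)=\max U_F$, so by \eqref{eq:swing} we have $L=\emptyset$ exactly when $c\in\Sw_F$.
\end{proof}

\subsubsection*{\centering Proof of Theorem~\ref{thm:main}}

\begin{proof}
Necessity follows from Lemma~\ref{lem:count}.

For sufficiency, let $m_\rho\geq0$. List the frames in order of non-increasing size, and start with any population. Suppose that the current population $\mu$ matches $\rho$ at every frame listed before $F$. We modify it so that it also matches $\rho$ at $F$.

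The terms of \eqref{eq:m} with $T\neq\emptyset$ involve only earlier frames, so they are the same for $\rho$ and $\rho_\mu$. Together with Lemma~\ref{lem:count}, this gives, for every $x$,
\begin{equation}\label{eq:gap}
\rho(x,F)-m_\rho(x,F)=\rho_\mu(x,F)-m_{\rho_\mu}(x,F)=\mu(\{c\notin\Sw_F: c(F)=x\}).
\end{equation}
Summing over $x$ yields $1-\sum_x m_\rho(x,F)=1-\mu(\Sw_F)$. Since $m_\rho\geq0$, we can therefore divide the mass on $\Sw_F$ into portions of size $m_\rho(x,F)$, one for each $x$.\footnote{For example, put the fraction $m_\rho(x,F)/\mu(\Sw_F)$ of each swing type into portion $x$. If $\mu(\Sw_F)=0$, all portions are empty.} In portion $x$, replace each type $c$ by $c^{F,x}$.

By Lemma~\ref{lem:redirect}, the result is again a population. At $F$, the alternative $x$ is chosen by the mass $m_\rho(x,F)$ redirected to it and by the untouched mass on the right of \eqref{eq:gap}, for a total of $\rho(x,F)$. No earlier frame is a subset of $F$, so choices at earlier frames have not changed. After the last frame, the population represents $\rho$.
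\end{proof}

\subsubsection*{\centering Proof of Theorem~\ref{thm:graded}}

\begin{proof}
Fix $f$ and a graded type $c$ with utility $u$, and write $w(z)=u(z,f(z)+1)$ for $z\in R(f)$. Call $c$ swing at $f$ if $c(f+\mathbf{1}_{\{z\}})=z$ for all $z\in R(f)$. As in \eqref{eq:swing}, this means that $w(z)\geq\max U_f$ for all $z\in R(f)$.

\emph{Redirection.} Let $c$ be swing at $f$ and let $x\in X$. Take an injective $h:X\to\mathbb{R}$ that is largest at $x$ and lies below all values of $u$. Put $u'(z,k)=h(z)$ for $k\leq f(z)$ and $u'(z,k)=u(z,k)$ for $k>f(z)$. This is non-decreasing in $k$. Given a graded frame $g$, let $A=\{z:g(z)>f(z)\}$. Then $U'_g$ equals $U_g$ on $A$ and $h$ elsewhere, so it is injective. If $A=\emptyset$, it is maximized at $x$. Otherwise, it is maximized at the $U_g$-best element $z$ of $A$. Outside $A$ we have $U_g\leq U_f\leq w(z)\leq U_g(z)$, so $z=c(g)$. Thus the new type chooses $x$ at every $g\leq f$ and agrees with $c$ elsewhere.

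\emph{Counting.} For any graded type $c$ and any $x$, let $L=\{z\in R(f)\setminus\{x\}:w(z)<U_f(x)\}$. For $T\subseteq R(f)\setminus\{x\}$, we have $c(f+\mathbf{1}_T)=x$ if and only if $c(f)=x$ and $T\subseteq L$. As in Lemma~\ref{lem:count}, it follows that $m_{\rho_\mu}(x,f)$ is the mass of the types that are swing at $f$ and choose $x$ there. This proves necessity.

For sufficiency, list $\mathcal{D}$ in order of non-increasing $\sum_z f(z)$. For non-empty $T\subseteq R(f)$, the frame $f+\mathbf{1}_T$ belongs to $\mathcal{D}$ and precedes $f$, while no frame that precedes $f$ lies below it. These are the only properties of the list used in the proof of Theorem~\ref{thm:main}, so the same induction applies.
\end{proof}

\end{document}
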